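\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}{Example}
\newtheorem{Prob}{Problem}
\newtheorem{Alg}{Algorithm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\Delta}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Jac}{\operatorname{Jac}}
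\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Global residues of arbitrary sparse systems]{Global residues of arbitrary sparse systems and their exact denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soprunov showed that the global residue of a generic system of Laurent polynomials with full-dimensional Newton polytopes can be read off from one linear system. We remove both hypotheses and obtain such an algorithm for every system with finitely many zeroes in the torus. We then write the global residue in lowest terms as a rational function of the coefficients, for arbitrary supports. The order of its pole along each face resultant is the value of an explicit integer optimization problem, and the numerator is given by a formula over the vertices of a mixed subdivision. This replaces the denominator bound of Cattani, Dickenstein and Sturmfels by an equality.
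\end{abstract}

\maketitle

\section{Introduction}

Fix finite sets $A_1,\dots,A_n\subset\Z^n$ with convex hulls $\D_1,\dots,\D_n$, and consider Laurent polynomials $f_i=\sum_{b\in A_i}u_{i,b}t^b$ with a finite set $Z_f$ of common zeroes in the torus $\T=(\C^*)^n$. The {\it global residue} of a Laurent polynomial $g$ is the sum of Grothendieck residues
$$\cR_f(g)=\sum_{z\in Z_f}\res_z\Big(\frac{g}{f_1\cdots f_n}\,\frac{dt}{t}\Big),\qquad
\frac{dt}{t}=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}.$$
For generic coefficients it is a rational function of $u=(u_{i,b})$. One would like to compute it without solving the system, and to know this rational function.

Gelfond and Khovanskii \cite{GKh} gave a closed formula for polytopes in general relative position. Algorithms based on toric residues are due to Cattani and Dickenstein \cite{CaD} and to D'Andrea and Khetan \cite{DK}. Soprunov \cite{S} treated generic systems in which every $\D_i$ is $n$-dimensional. He proved that $g=h_0+\sum h_if_i+c\Jac$, where $\Jac$ is the toric Jacobian, $h_0$ is supported in the interior of $\D=\D_1+\dots+\D_n$, and the $h_i$ have prescribed supports. The residue is then $c$ times the number of roots. Such a representation requires the interior monomials to span a hyperplane modulo the $f_i$, and for polytopes of lower dimension this can fail; compare \cite{CD}. The recent work of D'Andrea and Dickenstein \cite{DD} on the Euler--Jacobi theorem and interpolation covers {\it indecomposable} collections, in which no sum of $k$ polytopes, $0<k<n$, is $k$-dimensional with a lattice point in its relative interior.

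As for the rational function, Cattani, Dickenstein and Sturmfels \cite[Theorem 3.2]{CDS} found a denominator for $\cR_f(t^m)$. It is a product over the facets of $\D$. The facet with primitive inner normal $w$ contributes its resultant, with an exponent that is a positive integer multiple of $\max(0,1+\delta_w(m))$, where
\begin{equation}\label{e:delta}
\delta_w(m)=\min_{b\in\D}\la w,b\ra-\la w,m\ra .
\end{equation}
D'Andrea and Jeronimo \cite{DJ} expressed traces, and with them residues, as quotients built from sparse resultants. Neither fraction is reduced in general.

In this paper we first remove the hypotheses from Soprunov's theorem. For arbitrary polytopes, it is enough to add a partial Jacobian for each subsystem of $k$ equations in $k$ variables (Theorem~\ref{T:main}). The resulting decomposition holds precisely for the systems without zeroes at infinity. A deformation then extends the algorithm to all systems with $Z_f$ finite (Section~\ref{S:algorithm}).

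Next we find the {\it exact} denominator of $\cR_f(g)$, for all supports and all $g$ (Theorem~\ref{T:denominator}). This improves on \cite{CDS} already for two polygons. We also give a formula for the numerator (Theorem~\ref{T:series}). Both results are stated in Section~\ref{S:lowest} and proved in Section~\ref{S:infinity}.

\section{Tight subsystems and sparse interpolation}\label{S:interpolation}

For $J\subseteq[n]=\{1,\dots,n\}$ put $\D_J=\sum_{j\in J}\D_j$, with $\D_\emptyset=\{0\}$. We write $P^\circ$ for the relative interior of a polytope $P$, and $S_{P^\circ}$ for the space of Laurent polynomials supported in it. In particular $S_{\D_\emptyset^\circ}=\C$. Let $\mu=n!\,V(\D_1,\dots,\D_n)$ be the normalized mixed volume. If $\mu=0$ there are no isolated zeroes \cite{B} and nothing to compute. So {\it throughout the paper $\mu>0$}. Equivalently, $\dim\D_J\ge|J|$ for all $J$.

For $w\in\R^n$ let $A_i^w$ be the subset of $A_i$ on which $\la w,\cdot\ra$ is minimal, and let $f_i^w$ be the corresponding part of $f_i$. The system is {\it nondegenerate} if for every $w\ne0$ the $f_i^w$ have no common zero in $\T$.

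Let $X$ be a smooth projective toric variety whose fan refines the normal fans of the lattice polytopes under consideration. Such a polytope $P$ defines a divisor $D_P$, and $f_i$ is a section of $\cO(D_{\D_i})$. We have \cite[Theorem 9.2.7]{CLS}
\begin{equation}\label{e:vanishing}
H^q(X,\cO(-D_P))=0\quad\text{for }q\ne\dim P,
\end{equation}
and $H^0(X,\cO(K_X+D_P))=S_{P^\circ}$ if $\dim P=n$. Nondegeneracy means that the sections $f_i$ have no common zero in $X\setminus\T$. It is a Zariski open condition, and it implies that
$$Q=\C[t_1^{\pm1},\dots,t_n^{\pm1}]/\la f_1,\dots,f_n\ra$$
has dimension $\mu$. Multiple roots are allowed, although a generic system has none. We use the basic properties of residues from \cite[Chapter 5]{GH}. In particular, sums of local residues vary holomorphically under perturbation, and the pairing $(\phi,\psi)\mapsto\cR_f(\phi\psi)$ on $Q$ is nondegenerate.

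\begin{Prob}
Span $Q$ by polynomials supported in $\D$ whose residues are known in advance.
\end{Prob}

\begin{Def}
A set $J\subseteq[n]$ is {\it tight} if $\dim\D_J=|J|$. For such $J$ choose a basis $w_1,\dots,w_{n-|J|}$ of the lattice of integer linear functions constant on $\D_J$. The {\it partial Jacobian} is
$$\Jac_J=\det(\partial_{w_r}f_i)_{i\notin J,\ 1\le r\le n-|J|},\qquad \partial_wt^b=\la w,b\ra t^b.$$
For $J=\emptyset$ we take the standard basis, so $\Jac_\emptyset=\Jac$. Also $\Jac_{[n]}=1$.
\end{Def}

Note that $h\Jac_J$ is supported in $\D$ whenever $h$ is supported in $\D_J$.

\begin{Th}[Sparse interpolation]\label{T:interpolation}
For a nondegenerate system every element of $Q$ is represented by a sum $\sum_{J\text{ tight}}h_J\Jac_J$ with $h_J\in S_{\D_J^\circ}$. The global residue of any such sum is $\mu h_\emptyset$.
\end{Th}

We prove this after two auxiliary results. Multiplying the $f_i$ by monomials does not affect the statement, so in the rest of the proof we assume $0\in A_i$. For tight $J$ let $L_J$ be the linear span of $\D_J$ and put $M_J=L_J\cap\Z^n$. The $f_j$, $j\in J$, form a square system on the torus $\T_J=\Hom(M_J,\C^*)$. Denote its mixed volume, quotient algebra and global residue by $\mu_J$, $Q_J$ and $\cR_J$. For $J=\emptyset$ these are $1$, $\C$ and the identity map.

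If $J$ and $K$ are tight, then
$$|J\cup K|\le\dim(L_J+L_K)=|J|+|K|-\dim(L_J\cap L_K)\le|J|+|K|-\dim\D_{J\cap K},$$
and the last number is at most $|J\cup K|$. Hence $J\cup K$ and $J\cap K$ are tight, and $M_J\cap M_K=M_{J\cap K}$.

\begin{Lem}\label{L:trace}
Let the system be nondegenerate and let $J,K$ be tight.
\begin{enumerate}
\item The subsystem $(f_j)_{j\in J}$ is nondegenerate on $\T_J$, and $Q$ is a free $Q_J$-module of rank $\mu/\mu_J$.
\item Let $\tr_J:Q\to Q_J\subseteq Q$ be the trace divided by this rank. Then $\tr_J\tr_K=\tr_{J\cap K}$.
\item $\cR_f(\phi\Jac_J)=\pm(\mu/\mu_J)\,\cR_J(\tr_J\phi)$ for $\phi\in Q$, with the plus sign if $J=\emptyset$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $\pi:X\to X_J$ be the morphism to the toric variety of $\D_J$. The sections $f_j$, $j\in J$, are pulled back from $X_J$. On a fibre over $\T_J$, the intersection number of the remaining divisors is the mixed volume of the images of $\D_i$, $i\notin J$, in $\R^n/L_J$. This is $\mu/\mu_J>0$, by the product formula for mixed volumes \cite[Theorem 5.3.1]{Sch}. So the image under $\pi$ of the closed set $\{f_i=0,\ i\notin J\}$ contains $\T_J$, and hence is all of $X_J$. A zero of the subsystem in $X_J\setminus\T_J$ would therefore lift to a zero of the system in $X\setminus\T$. Thus the subsystem is nondegenerate.

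Over each of its zeroes the remaining equations cut out a finite scheme, which lies in $\T$ and has length $\mu/\mu_J$. By Nakayama's lemma $Q$ is a quotient of $Q_J^{\mu/\mu_J}$. The dimensions agree, so $Q$ is free.

(2) Since $M_J\cap M_K=M_{J\cap K}$, we have
$$Q_J\otimes_{Q_{J\cap K}}Q_K=\C[M_J+M_K]/\la f_j:j\in J\cup K\ra .$$
The lattice $M_J+M_K$ has finite index in $M_{J\cup K}$. So $Q_{J\cup K}$, and with it $Q$, is free over this tensor product. Also $Q_K$ is free over $Q_{J\cap K}$, by (1) for the subsystem $K$. Normalized traces are transitive and commute with base change. Hence $\tr_J=\tr_{J\cap K}$ on $Q_K$, and $\tr_J\tr_K=\tr_{J\cap K}\tr_K=\tr_{J\cap K}$.

(3) In monomial coordinates adapted to $M_J$ the Jacobian matrix is block triangular. So $\Jac$ is $\pm\Jac_J$ times the toric Jacobian of the subsystem. If the roots are simple, (3) follows by summing $\phi\Jac_J/\Jac$ along the fibres of $\pi$. Over the open set of nondegenerate systems the zero schemes form finite families of constant length, so the algebras $Q$ and $Q_J$ form vector bundles. A $Q_J$-basis of $Q$ then remains a basis for nearby systems. Thus both sides of (3) are continuous in $u$, and the general case follows.
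\end{proof}

The next result extends Khovanskii's toric Euler--Jacobi theorem and its inversion \cite{Kh} to arbitrary polytopes.

\begin{Th}\label{T:perp}
For a nondegenerate system, the orthogonal complement of the image of $S_{\D^\circ}$ in $Q$ is the sum of the subalgebras $Q_J$ over all tight $J\ne[n]$.
\end{Th}

\begin{proof}
The Koszul complex $\cK$, with $\cK^{-p}=\bigoplus_{|I|=p}\cO(-D_{\D_I})$, resolves the structure sheaf of the zero scheme. So $\HH^0(\cK)=Q$, where $\HH$ denotes hypercohomology on $X$. If a family $\cF\subseteq2^{[n]}$ is closed under taking subsets, the summands with $I\in\cF$ form a subcomplex $\cK_\cF$. By \eqref{e:vanishing} the summand $I$ contributes only in degree $\dim\D_I-|I|$, which is zero if and only if $I$ is tight.

Let $\mathcal B$ be the family of all proper subsets of $[n]$. In the exact sequence
$$\HH^0(\cK_{\mathcal B})\to Q\to H^n(X,\cO(-D_\D))\cong S_{\D^\circ}^*$$
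the last map is the residue pairing, up to a nonzero constant \cite[\S5.4]{GH}. The complement we want is therefore the image of $\HH^0(\cK_{\mathcal B})$. Let $\mathcal T$ be the union of the families $2^J$ over tight $J\ne[n]$. No member of $\mathcal B\setminus\mathcal T$ is tight, so $\HH^0(\cK_{\mathcal T})\to\HH^0(\cK_{\mathcal B})$ is onto.

For tight $J$, the complex $\cK_{2^J}$ is the pullback under $\pi:X\to X_J$ of the Koszul complex of the subsystem. Demazure vanishing \cite[Theorem 9.2.3]{CLS}, applied over the affine charts of $X_J$, gives $R\pi_*\cO_X=\cO_{X_J}$. By Lemma~\ref{L:trace}(1), $\HH^0(\cK_{2^J})=Q_J$, which maps to $Q$ by the inclusion, and the higher groups vanish.

We claim that for any union $\cF$ of families $2^{J_1},\dots,2^{J_r}$ with all $J_i$ tight, $\HH^q(\cK_\cF)=0$ for $q>0$, and $\HH^0(\cK_\cF)$ is spanned by the images of the $Q_{J_i}$. Indeed, let $\cG$ be the union of the first $r-1$ families. Intersections of tight sets are tight, so $\cG\cap2^{J_r}$ is also a union of $r-1$ such families. The claim follows by induction from the exact sequence
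$$0\to\cK_{\cG\cap2^{J_r}}\to\cK_\cG\oplus\cK_{2^{J_r}}\to\cK_\cF\to0 .$$
Taking $\cF=\mathcal T$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:interpolation}]
Let $J\ne\emptyset$ be tight. Theorem~\ref{T:perp} for the subsystem $J$ shows that $h_J$ is orthogonal to $1\in Q_\emptyset$, that is, $\cR_J(h_J)=0$. By Lemma~\ref{L:trace}(3), $\cR_f(h_J\Jac_J)=0$ and $\cR_f(\Jac)=\mu$. This gives the value of the residue.

Now let $\phi\in Q$ be orthogonal to all the products $h_J\Jac_J$. We show that $\tr_J\phi=0$ by induction on $|J|$. For $J=\emptyset$ this is Lemma~\ref{L:trace}(3). For $J\ne\emptyset$ the same formula says that $\tr_J\phi$ is orthogonal to $S_{\D_J^\circ}$ in $Q_J$. Hence $\tr_J\phi\in\sum_KQ_K$, where $K$ runs over the tight proper subsets of $J$. The $\tr_K$ are commuting projections onto the $Q_K$, so $\prod_K(1-\tr_K)$ annihilates this sum. The same operator fixes $\tr_J\phi$, since $\tr_K\tr_J\phi=\tr_K\phi=0$. Thus $\tr_J\phi=0$. For $J=[n]$ we get $\phi=0$, so the products span $Q$.
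\end{proof}

Theorem~\ref{T:perp} also gives the exact range of the interpolation formula in \cite[Corollary 3.3]{S}. Since $\cR_f(\Jac)\neq0$, that formula says that the image of $S_{\D^\circ}$ has codimension one.

\begin{Cor}
For a nondegenerate system, $S_{\D^\circ}$ and $\Jac$ span $Q$ if and only if $\mu_J=1$ for every tight $J\ne[n]$.
\end{Cor}

\begin{Ex}
Let $f_1(x)$ and $f_2(y)$ be quadratic polynomials with nonzero constant terms. Then $\dim Q=4$, while $\D^\circ$ has only one lattice point. All four subsets of $\{1,2\}$ are tight, and Theorem~\ref{T:interpolation} gives the basis $xyf_1'f_2'$, $xyf_2'$, $xyf_1'$, $xy$.
\end{Ex}

\section{A decomposition with prescribed supports}

To obtain a finite linear system we must also bound the multipliers of the $f_i$. For an $n$-dimensional lattice polytope $\D_0$ put
$$\tilde\D=\D_0+\D,\qquad \tilde\D_{(i)}=\D_0+\D_{[n]\setminus\{i\}}.$$

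\begin{Th}\label{T:main}
Let $f_1,\dots,f_n$ be a nondegenerate system with arbitrary supports, and let $f_0\in S_{\D_0^\circ}$ have no zero on $Z_f$. Then every $g\in S_{\tilde\D^\circ}$ can be written as
\begin{equation}\label{e:linear}
g=f_0\sum_{J\text{ tight}}h_J\Jac_J+\sum_{i=1}^ng_if_i,\qquad h_J\in S_{\D_J^\circ},\quad g_i\in S_{\tilde\D_{(i)}^\circ}.
\end{equation}
In every such representation $\cR_f(g/f_0)=\mu h_\emptyset$.
\end{Th}

\begin{proof}
Apply Theorem~\ref{T:interpolation} to $g/f_0\in Q$. We obtain $h_J$ such that $g-f_0\sum h_J\Jac_J$ is zero in $Q$. This difference is supported in $\tilde\D^\circ=\D_0^\circ+\D$.

Twist $\cK$ by $\cO(K_X+D_{\tilde\D})$. The summands become $\cO(K_X+D_P)$ with $P=\D_0+\D_I$ of dimension $n$. By \eqref{e:vanishing} and Serre duality they have no higher cohomology. Taking global sections therefore gives an exact sequence
$$\bigoplus_{i=1}^nS_{\tilde\D_{(i)}^\circ}\xrightarrow{(f_1,\dots,f_n)}S_{\tilde\D^\circ}\to Q\to0,$$
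which provides the $g_i$. The last assertion follows from Theorem~\ref{T:interpolation}.
\end{proof}

If all $\D_i$ are $n$-dimensional, only $\emptyset$ and $[n]$ are tight. For $f_0=1$ and generic coefficients we then recover \cite[Theorem 4.1]{S}. The Koszul argument for the $g_i$ is standard; compare \cite[Theorem 4.2]{S} and \cite{BT,DJ2}.

\begin{Rem}
Nondegeneracy is necessary. Suppose the $f_i^w$ have a common zero $z\in\T$, where $w$ is a primitive integer vector. Take $f_0=1$. Choose $\D_0$ whose interior contains $0$ and a lattice point $c$ with $\la w,c\ra=1+\min_{\D_0}w<0$. Put $m=c+a_1+\dots+a_n$ with $a_i\in A_i^w$. If $g=t^m$ had the form \eqref{e:linear}, the terms of $w$-degree $\la w,m\ra$ would give $t^m\in\la f_1^w,\dots,f_n^w\ra$. This is impossible, since $z^m\ne0$.
\end{Rem}

\section{Algorithm for an arbitrary system}\label{S:algorithm}

Degenerate systems can still be handled by using the freedom in $f_0$. We perturb the system, as is done for generalized characteristic polynomials \cite{Ca,Ro}. The roots that escape to infinity contribute to the perturbed residue, and $f_0$ serves to separate them from the others.

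\begin{Alg}
{\it Input:} A system $f$ with $Z_f$ finite, and a Laurent polynomial $g$.
\begin{enumerate}
\item[{\it Step 1:}] Make one of the following choices.

(a) If $f$ is known to be nondegenerate, or has indeterminate coefficients, put $\hat f=f$ and $f_0=1$.

(b) For any $f$, put $\hat f=f+\eps f^*$ and $f_0=\lambda-\ell$. Here $\eps,\lambda$ are indeterminates, $f^*$ is a generic system with supports $A_i$, and $\ell$ is a generic linear combination of $t_1,\dots,t_n,(t_1\cdots t_n)^{-1}$.
\item[{\it Step 2:}] Take $\D_0$ large enough that $f_0$ is supported in $\D_0^\circ$ and $g$ in $\tilde\D^\circ$.
\item[{\it Step 3:}] Solve the linear equations \eqref{e:linear} for the system $\hat f$.
\end{enumerate}
{\it Output:} In case (a), $\cR_f(g)=\mu h_\emptyset$. In case (b), let $c(\lambda)$ be the constant term of the Laurent expansion of $h_\emptyset\in\C(\lambda,\eps)$ at $\eps=0$. Then $\cR_f(g)$ is the coefficient of $\lambda^{-1}$ in the expansion of $\mu c(\lambda)$ at $\lambda=\infty$.
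\end{Alg}

\begin{proof}
A matrix with polynomial entries that is surjective at some point is surjective over the field of rational functions. So Theorem~\ref{T:main} shows in both cases that a solution exists and that $\mu h_\emptyset=\cR_{\hat f}(g/f_0)$. This settles (a).

In case (b), for small $\eps\ne0$ the system $\hat f$ has $\mu$ simple roots. They are Puiseux series $z(\eps)$, and
$$\mu h_\emptyset=\sum_{z}\frac{g(z)}{\Jac_{\hat f}(z)}\cdot\frac1{\lambda-\ell(z)}.$$
Let $w$ be the vector of orders in $\eps$ of the coordinates of $z$. If $w\ne0$, then for generic $\ell$ the order of $\ell(z)$ is $\min(w_1,\dots,w_n,-\sum w_i)<0$. Hence each coefficient of the $\eps$-expansion of $1/(\lambda-\ell(z))=-\sum_{r\ge0}\lambda^r\ell(z)^{-r-1}$ is a polynomial in $\lambda$.

The roots with $w=0$ are exactly those that converge to points of $Z_f$. For fixed $\lambda\notin\ell(Z_f)$ their total contribution tends to $\cR_f(g/(\lambda-\ell))$ as $\eps\to0$. So $\mu c(\lambda)$ differs by a polynomial from
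$$\cR_f\big(g/(\lambda-\ell)\big)=\cR_f(g)\,\lambda^{-1}+O(\lambda^{-2}).\qedhere$$
\end{proof}

\section{The global residue in lowest terms}\label{S:lowest}

From now on the $u_{i,b}$ are indeterminates, and $g$ has complex coefficients.

\begin{Prob}
Write $\cR_f(g)$ as a quotient of coprime polynomials in $u$.
\end{Prob}

We begin with the possible prime factors of the denominator.

\begin{Def}
An {\it essential face} is a family $F=(F_i)_{i\in I}$, $\emptyset\ne I\subseteq[n]$, with $F_i=A_i^w$ for a common $w$, such that
$$\dim\sum_{i\in I}F_i=|I|-1\quad\text{and}\quad\dim\sum_{i\in J}F_i\ge|J|\ \text{ for all }J\subsetneq I.$$
Let $L_F$ be the linear space parallel to $\sum F_i$, and put $\sigma_F=\{w:A_i^w=F_i\text{ for }i\in I\}$. Let $E_F\in\Z[u]$ be the sparse resultant of the polynomials $\sum_{b\in F_i}u_{i,b}t^b$, $i\in I$. This is the absolutely irreducible polynomial defining the closure of the set where they have a common zero in $\T$ \cite{St}. If $I=\{i\}$ and $F_i=\{a\}$, then $E_F=u_{i,a}$.
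\end{Def}

Since $\mu>0$, some $F_i$ differs from $A_i$. So $\sigma_F$ never contains both $w$ and $-w$.

Fix generic integer weights $\omega_{j,b}$, $b\in A_j$.

\begin{Def}\label{D:cell}
An {\it $F$-cell} is a list of ordered pairs $(a_j,b_j)$, $j\notin I$, of distinct points of $A_j$, with the following property. There are $w\in\sigma_F$ and $\xi\in L_F^\perp$ such that, for every $j\notin I$, the function $b\mapsto\la\xi,b\ra+\omega_{j,b}$ on $A_j^w$ attains its minimum exactly at $a_j$ and $b_j$.
\end{Def}

Genericity of $\omega$ means that for all $F,w,\xi$ the sets $B_j\subseteq A_j^w$, $j\notin I$, on which these minima are attained are jointly affinely independent modulo $L_F$. An affine dependence would force the same linear relation on $\omega$, so this excludes only finitely many hyperplanes. For an $F$-cell it follows that $L_F$ and the vectors $b_j-a_j$ span $w^\perp$. Thus the cell determines the primitive vector $w$, which we call its {\it normal}.

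Fix a basis of the lattice $L_F\cap\Z^n$. The {\it sign} of an $F$-cell is the sign of the determinant whose columns are $w$, this basis, and the $b_j-a_j$ in increasing order of $j$. For $a=(a_j)_{j\notin I}$, the {\it combinatorial coefficient} $\kappa_F(a)$ is the sum of the signs of all $F$-cells with first entries $a$. If $I=[n]$, there is just one cell, the empty list, and $\kappa_F=\pm1$.

For $m\in\Z^n$ let $V_F(a,m)$ be the set of integer vectors $v=(v_{i,b})_{i\in[n],\,b\in A_i}$ such that
\begin{gather*}
\sum_{b\in A_i}v_{i,b}=-1\ \text{ for all }i,\qquad m+\sum_{i,b}v_{i,b}\,b=0,\\
v_{i,b}\ge0\quad\text{unless }\ i\in I,\ b\in F_i\ \text{ or }\ i\notin I,\ b=a_i .
\end{gather*}
Finally put
\begin{equation}\label{e:exponent}
e_F(m)=\max\Big\{1+\sum_{i\in I}\ \sum_{b\in A_i\setminus F_i}v_{i,b}\ :\ \kappa_F(a)\ne0,\ v\in V_F(a,m)\Big\},
\end{equation}
and $e_F(m)=0$ if this set is empty.

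The maximum is finite. Indeed, let $w$ be the normal of a cell with first entries $a$. Then every $v\in V_F(a,m)$ satisfies
\begin{equation}\label{e:heights}
\sum_i\sum_{b\in A_i\setminus A_i^w}v_{i,b}\big(\la w,b\ra-\min_{A_i}w\big)=\delta_w(m),
\end{equation}
where $\delta_w(m)$ is as in \eqref{e:delta}. Here the $v_{i,b}$ are nonnegative and their coefficients are positive integers.

\begin{Th}[Exact denominator]\label{T:denominator}
For any supports $A_1,\dots,A_n$ and any nonzero Laurent polynomial $g=\sum g_mt^m$, the denominator of $\cR_f(g)$ in lowest terms is
$$\cD_g=\prod_FE_F^{\,\max\{e_F(m)\,:\,g_m\ne0\}},$$
where $F$ runs over the essential faces. In particular, $e_F(m)$ does not depend on $\omega$.
\end{Th}

For the numerator we use the same definitions with $F=\emptyset$, meaning $I=\emptyset$, $L_F=0$ and $w=0$. We require $\omega$ to be generic in this case too. The cells are now the mixed cells of the subdivision of $\D$ induced by $\omega$, with oriented edges. The sign of a cell is that of $\det(b_1-a_1,\dots,b_n-a_n)$.

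\begin{Th}\label{T:series}
Give $u_{i,b}$ the weight $\omega_{i,b}$. The expansion of $\cR_f(t^m)$ in terms of increasing weight is
\begin{equation}\label{e:series}
\cR_f(t^m)=(-1)^n\sum_a\kappa_\emptyset(a)\sum_{v\in V_\emptyset(a,m)}u^v\prod_{i=1}^n\frac{(-1)^{N_i}N_i!}{\prod_{b\ne a_i}v_{i,b}!},
\end{equation}
where $N_i=-1-v_{i,a_i}$. Only finitely many terms have weight below any given bound.
\end{Th}

This has the shape of the Gelfond--Khovanskii formula \cite{GKh}, with the vertices of a mixed subdivision in place of the vertices of $\D$. The numerator $\cD_{t^m}\cR_f(t^m)$ is homogeneous of degree $\deg\cD_{t^m}-n$, so the weights of its monomials are bounded in advance. It is therefore obtained from finitely many terms of \eqref{e:series}, and it has integer coefficients.

\begin{Cor}\label{C:bounds}
Let $F$ be an essential face.
\begin{enumerate}
\item Either $e_F(m)=0$, or $e_F(m)\le1+\delta_w(m)$ for some primitive facet normal $w\in\sigma_F$ of $\D$.
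\item Let $I=[n]$, and let $w$ be the primitive vector of $\sigma_F$. Suppose that the differences of points within the $F_i$ generate $w^\perp\cap\Z^n$, and that some $b\in A_i$ has $\la w,b\ra=1+\min_{A_i}w$. Then $e_F(m)=\max(0,1+\delta_w(m))$.
\end{enumerate}
\end{Cor}

\begin{proof}
Part (1) follows from \eqref{e:heights}. For (2) assume $\delta_w(m)\ge0$. Put $v_{i,b}=\delta_w(m)$ at the given point, and zero at the other points outside $F$. The lattice hypothesis lets us choose the entries on $F$ so that $v\in V_F(a,m)$.
\end{proof}

So the exponents of \cite{CDS} are exact for dense systems. But when several facets share a resultant, their exponents need not be added. The largest of them is enough, and even it can be too large.

\begin{Ex}
Let $f_1=u_0+u_1x+u_2y$. Let $A_2$ consist of all lattice points of the triangle with vertices $(3,0)$, $(1,1)$, $(0,3)$. Take the essential face with $E_F=u_0$. Then $\sigma_F$ is the open positive quadrant. The $F$-cells are the two edges at $(1,1)$, each with both orientations, and their normals are $(1,2)$ and $(2,1)$. The signs cancel at $(1,1)$, and $\kappa_F=\pm1$ at the other two vertices.

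For $m=(-r,-r)$, $r\ge0$, the identity $(3,0)-m=r(-2,1)+(3r+3)(1,0)$ and Corollary~\ref{C:bounds}(1) give $e_F(m)=3r+4$. The two facet exponents add up to $6r+8$. For $m=(1,1)$ each facet exponent is $1$. However, $V_F(a,m)$ is empty for $a=(3,0)$ and $a=(0,3)$, so there is no pole along $u_0=0$.
\end{Ex}

\begin{Ex}
The following residue is computed in \cite{S} from a $15\times17$ linear system:
$$f_1=\alpha_1x+\alpha_2y+\alpha_3x^2y^2,\quad f_2=\beta_1x+\beta_2xy^2+\beta_3x^2y^2,\quad g=x^5y^4.$$
Only two facet normals have $\delta_w(5,4)\ge0$. For $w=(-2,1)$ the resultant is $\alpha_1\beta_3-\alpha_3\beta_1$, and \eqref{e:heights} reads $3v_{1,(0,1)}+2v_{2,(1,2)}=2$. This gives the exponent $2$, whereas $1+\delta_w=3$. For $w=(0,-1)$ the resultant is $\alpha_3$, with $\delta_w=0$ and exponent $1$. Hence $\cD_g=\alpha_3(\alpha_1\beta_3-\alpha_3\beta_1)^2$.

Choose $\omega$ so that the only mixed cell is $[(2,2),(0,1)]+[(1,0),(1,2)]$. Only the vertex $a=((2,2),(1,0))$ contributes to \eqref{e:series}, and $\kappa_\emptyset(a)=-1$. We get
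$$\cR_f(g)=\sum_{r\ge0}(r+1)\frac{\alpha_1^{r+2}\beta_2\beta_3^r}{\alpha_3^{r+3}\beta_1^{r+2}}
=\frac{\alpha_1^2\beta_2}{\alpha_3(\alpha_1\beta_3-\alpha_3\beta_1)^2},$$
in agreement with \cite{S}.
\end{Ex}

\begin{Rem}
Integer programming cannot be avoided in \eqref{e:exponent}. Let $n=1$ and $A_1=\{0,c_1,\dots,c_r\}$ with $c_i>0$. For $N\ge0$ the residue of $t^{-N}$ has a pole along $u_{1,0}=0$ exactly when $N$ lies in the semigroup generated by the $c_i$. Deciding this is the knapsack problem.
\end{Rem}

\section{Residues at infinity}\label{S:infinity}

It remains to prove Theorems~\ref{T:denominator} and \ref{T:series}. As in the proof of \cite[Theorem 1.4]{CDS}, we single out one equation and factor resultants into linear forms in its coefficients. We expand the part of the residue that carries a given pole by the polyhedral homotopy of Huber and Sturmfels \cite{HS}. Residues of binomial systems were studied in \cite{CDS2}, and tropical degenerations of residue cycles in \cite{SV}.

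We start with a computation inside an essential face $F$. Renumber the equations so that $I=\{1,\dots,k\}$. Translate the $A_i$, and $m$ accordingly, so that $0\in F_i$ for $i\le k$. Let $M=L_F\cap\Z^n$, and let $\Lambda\subseteq M$ be the sublattice generated by the $F_i$. The polynomials $q_i=\sum_{b\in F_i}u_{i,b}y^b$ are functions on the $(k-1)$-dimensional torus $\Hom(M,\C^*)$. For $\beta\in M$ and $N\in\Z_{\ge0}^k$ put
$$\rho_N(\beta)=\sum_{q_2(y)=\dots=q_k(y)=0}\res_y\Big(\frac{y^\beta}{q_1^{N_1+1}\cdots q_k^{N_k+1}}\,\frac{dy}{y}\Big),$$
where the residues are taken relative to $q_2,\dots,q_k$. For $k=1$ this means $\rho_N(0)=u_{1,0}^{-N_1-1}$.

\begin{Lem}\label{L:face}
The resultant $E_F$ involves every variable $u_{i,b}$ with $i\in I$, $b\in F_i$, and so determines $F$. If $\beta\notin\Lambda$, then $\rho_N(\beta)=0$. If $\beta\in\Lambda$, then $\rho_N(\beta)$ has a pole of order exactly $1+N_1+\dots+N_k$ along $E_F$.
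\end{Lem}

\begin{proof}
Assume $k\ge2$. The group $\Hom(M/\Lambda,\C^*)$ acts freely on the torus and preserves the $q_i$. So $\rho_N(\beta)=0$ for $\beta\notin\Lambda$. For $\beta\in\Lambda$ we may replace $M$ by $\Lambda$, which changes $\rho_N(\beta)$ by a nonzero constant factor.

Since $F$ is essential, the generic system $q_2=\dots=q_k=0$ has roots, and they are simple. As $F$ now generates the lattice, the product formula for the resultant \cite{PS,DS} says that $E_F$ equals $\prod_yq_1(y)$, up to a nonzero factor that is rational in the coefficients of $q_2,\dots,q_k$. Each $q_1(y)$ is a linear form involving all $u_{1,b}$, $b\in F_1$. By symmetry the first assertion follows.

Because $E_F$ is irreducible and the characteristic is zero, these linear forms are pairwise non-proportional. The function $\rho_0(\beta)$ is a combination of the fractions $1/q_1(y)$, with nonzero coefficients independent of $q_1$. So it has a simple pole along $E_F$. Finally, $\rho_N(\beta)$ is a nonzero constant times $\prod_i(\partial/\partial u_{i,0})^{N_i}\rho_0(\beta)$. Each differentiation raises the order of the pole by exactly one, since $E_F$ does not divide $\partial E_F/\partial u_{i,0}\ne0$.
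\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:denominator}]
The substitution $u_{i,b}\mapsto z^bu_{i,b}$, $z\in\T$, multiplies $\cR_f(t^m)$ by $z^{-m}$, and multiplies each $E_F$ by a character. The functions with a pole of order at most $e$ along $E_F$ form a vector space invariant under these substitutions. By independence of characters, it contains $\cR_f(g)$ if and only if it contains every $\cR_f(t^m)$ with $g_m\ne0$. So we may assume $g=t^m$.

\smallskip
{\it Step 1: Isolating a pole.} For generic $u$ the sections $f_2,\dots,f_n$ define a smooth curve in $X$. By Bertini's theorem it meets $X\setminus\T$ transversally, and only in orbits $O_w$ of codimension one, indexed by primitive vectors $w$. The section $f_1$ does not vanish at these points. The form $t^m(f_1\cdots f_n)^{-1}dt/t$ has a Poincar\'e residue on the curve. Let $r_w$ be the sum of the residues of this 1-form at the points in $O_w$. The residue theorem gives
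\begin{equation}\label{e:curve}
\cR_f(t^m)=-\sum_wr_w .
\end{equation}
Each $r_w$ is symmetric in these points, hence rational in $u$.

Suppose the curve meets $O_w$. Then the generic system $f_2^w=\dots=f_n^w=0$ is solvable, so $\dim\sum_{j\in J}A_j^w\ge|J|$ whenever $1\notin J$. A minimal set $I$ with $\dim\sum_{i\in I}A_i^w<|I|$ therefore contains $1$, and defines an essential face $F(w)$. This set is unique. Otherwise, by submodularity, the union $U$ of two such sets would have dimension at most $|U|-2$, contradicting the inequality for $U\setminus\{1\}$. Thus $w\in\sigma_F$ if and only if $F=F(w)$.

Let $u_1$ denote the coefficients of $f_1$, and let $\K$ be the field of rational functions in the other coefficients. The points $p$ of the curve in $O_w$ are defined over $\overline\K$. Expanding $1/f_1$ in a local parameter shows that the residue at $p$ is an element of $\overline\K[u_1]$ divided by a power of the linear form $f_1^w(p)$. When this form vanishes, the $f_i^w$ have a common zero. So the form divides $E_{F(w)}$, and
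\begin{equation}\label{e:poles}
r_w\in\K[u_1][1/E_{F(w)}].
\end{equation}

By \eqref{e:curve}, each prime factor of the denominator of $\cR_f(t^m)$ that involves $u_1$ is some $E_F$. By symmetry this holds for every prime factor. Now fix $F$, normalized as in Lemma~\ref{L:face}. Distinct essential faces have distinct resultants. So $\cR_f(t^m)$ has the same pole order along $E_F$ as
$$r_F=\sum_{w\in\sigma_F}r_w .$$

\smallskip
{\it Step 2: Degeneration to binomials.} For $j>k$ replace $u_{j,b}$ by $\tau^{\omega_{j,b}}u_{j,b}$, with $\tau>0$ small. Fix a primitive $w\in\sigma_F$, and $c\in\Z^n$ with $\la w,c\ra=1$. For an $F$-cell with normal $w$, let $d$ be the determinant with columns $c$, the chosen basis of $M$, and the $b_j-a_j$. Its sign is the sign of the cell.

The points of the curve in $O_w$ are the solutions of $q_2=\dots=q_k=0$ and $f_j^w=0$, $j>k$. Let $\mu_F>0$ be the number of roots of $q_2,\dots,q_k$ in $\Hom(M,\C^*)$. Over each root, Bernstein's theorem bounds the number of points by the mixed volume of the $A_j^w$, $j>k$, modulo $L_F$. This mixed volume is $\sum|d|$, the sum over the cells with normal $w$, taken without orientation \cite{HS}. So there are at most $\mu_F\sum|d|$ points.

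Fix one such cell. Put $\bar f_i=q_i$ for $i\le k$. For $j>k$ let $\bar f_j$ be the sum of the two terms of $f_j$ with exponents $a_j,b_j$. Take $\xi$ as in Definition~\ref{D:cell} and add to it a large multiple of $w$. Substitute $t\mapsto\tau^\xi t$ and divide each equation by a suitable power of $\tau$. Then the $\bar f_i$ become independent of $\tau$, and every other term of $f_i$ carries a positive power of $\tau$.

The equations $\bar f_2=\dots=\bar f_n=0$ have $\mu_F|d|$ simple solutions in $O_w$, at which $q_1\ne0$. Each of them deforms to a point of the curve. Different cells give different points, because the orders in $\tau$ of the original coordinates determine $\xi$ modulo $w$, and hence the cell. By the bound above we have found all the points.

For small $\tau$, the residue at such a point is an integral over the Grothendieck cycle of the divisors $O_w,\{\bar f_2=0\},\dots,\{\bar f_n=0\}$ at its limit. This cycle does not depend on $\tau$. On it the series
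\begin{equation}\label{e:geometric}
\frac1{f_i}=\sum_{N_i\ge0}\frac{(\bar f_i-f_i)^{N_i}}{\bar f_i^{N_i+1}}
\end{equation}
converge uniformly, so we may integrate term by term. Only finitely many terms have $\tau$-order below a given bound. Residues are invariant under $t\mapsto\tau^\xi t$, so each term can be evaluated in the original coordinates.

\smallskip
{\it Step 3: Evaluating the terms.} We need the sum of the residues of a form
$$t^{m'}\prod_i\bar f_i^{-N_i-1}\,\frac{dt}{t}$$
over the $\mu_F|d|$ points. Put $s=t^c$ and $x_j=t^{b_j-a_j}$, and let $y$ be the monomials given by the basis of $M$. The map $(s,y,x)$ is an unramified Galois covering $\T\cup O_w\to\C\times(\C^*)^{n-1}$ of degree $|d|$, and
$$\frac{dt}{t}=\frac1d\,\frac{ds}{s}\wedge\frac{dy}{y}\wedge\frac{dx}{x}.$$
Averaging over the Galois group shows that the sum vanishes unless $t^{m'-\sum_{j>k}(N_j+1)a_j}=s^\alpha y^\beta x^\gamma$ with integer exponents. Even then it vanishes unless $\alpha=0$. In the remaining case it equals
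$$\sgn(d)\,\rho_{(N_1,\dots,N_k)}(\beta)\prod_{j>k}\res_{\bar f_j=0}\Big(\frac{x_j^{\gamma_j}}{(u_{j,a_j}+u_{j,b_j}x_j)^{N_j+1}}\,\frac{dx_j}{x_j}\Big).$$
Here and below the powers of $\tau$ are absorbed into the $u_{j,b}$.

The residue in $x_j$ is the constant term of the expansion of the fraction at $x_j=\infty$, minus the constant term of its expansion at $x_j=0$. These are the expansions of the power of $\bar f_j$ in which the term $b_j$, respectively $a_j$, dominates. Exchanging $a_j$ and $b_j$ also changes the sign of $d$. So the product becomes a sum over the $2^{n-k}$ orientations of the cell. Each orientation enters with the factor $(-1)^{n-k}$ times its sign, and with every $\bar f_j$ expanded about its first entry.

Together with \eqref{e:geometric}, this is the formal expansion of $1/f_j$ about the term $a_j$ for $j>k$, and of $1/f_i$ about $q_i$ for $i\le k$. Exactly the terms with exponent in $M$ survive. The result depends only on the first entries $a$, and not on $w$ or the $b_j$. Summing over all cells, we obtain the Laurent expansion in $\tau$:
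\begin{equation}\label{e:expansion}
r_F=(-1)^{n-k}\sum_a\kappa_F(a)\sum_\nu\ \prod_{i=1}^n\frac{(-1)^{N_i}N_i!}{\prod_b\nu_{i,b}!}\cdot
\frac{u^\nu}{\prod_{j>k}u_{j,a_j}^{N_j+1}}\ \rho_{(N_1,\dots,N_k)}(\beta).
\end{equation}
In this formula $\nu$ is a vector of nonnegative integers $\nu_{i,b}$, indexed by $b\in A_i\setminus F_i$ for $i\le k$ and by $b\in A_i\setminus\{a_i\}$ for $i>k$. We now write $N_i=\sum_b\nu_{i,b}$. The sum runs over those $\nu$ for which
$$\beta=m+\sum_{i,b}\nu_{i,b}\,b-\sum_{j>k}(N_j+1)a_j$$
lies in $M$.

\smallskip
{\it Step 4: Reading off the order.} By \eqref{e:poles} we can write $r_F=P/(E_F^eH)$, where $P$ and $H$ are polynomials, $H$ does not involve $u_1$, and $e\ge0$ is the order of the pole. Let $\cO$ be the localization of $\C[u]$ at the prime $E_F$. It contains $\K$, because $E_F$ involves $u_1$. The substitution of Step 2 leaves $E_F$ unchanged and turns $H$ into a unit of $\cO((\tau))$. If $e>0$, then $E_F$ does not divide $P$, so it fails to divide some coefficient of $P$ with respect to $\tau$. Hence $e$ is the largest pole order along $E_F$ among the coefficients of the powers of $\tau$ in \eqref{e:expansion}.

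The functions $\rho$ depend only on the variables of $E_F$. In \eqref{e:expansion} they are multiplied by Laurent monomials in the other variables. Different pairs $(a,\nu)$ give different monomials, since the negative exponents determine $a$. So no cancellation can occur between terms. By Lemma~\ref{L:face}, $e$ is the maximum of $1+N_1+\dots+N_k$ over the pairs with $\kappa_F(a)\ne0$ and $\beta\in\Lambda$. If there are no such pairs, then $e=0$.

Put $v_{i,b}=\nu_{i,b}$ and $v_{j,a_j}=-N_j-1$. These entries extend to an element of $V_F(a,m)$ exactly when there are integers $v_{i,b}$, $i\le k$, $b\in F_i$, with
$$\sum_{b\in F_i}v_{i,b}=-N_i-1,\qquad\sum_{i\le k}\sum_{b\in F_i}v_{i,b}\,b=-\beta .$$
The first condition can always be met by adjusting $v_{i,0}$. The second can be met if and only if $\beta\in\Lambda$. Therefore $e=e_F(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:series}]
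Apply Steps 2 and 3 with $k=0$ and $w=0$ to the roots of $f_1=\dots=f_n=0$ in $\T$. The variables $s$ and $y$ are now absent, and $d=\det(b_1-a_1,\dots,b_n-a_n)$. The binomial system of a mixed cell has $|d|$ simple roots. Since $\sum|d|=\mu$, their deformations exhaust $Z_f$. Each term of the expansion \eqref{e:geometric} is evaluated through the covering $x:\T\to\T$ as before. We obtain \eqref{e:expansion} with $\cR_f(t^m)$ on the left, $M=0$ and $\rho=1$. This is \eqref{e:series}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} M.~Bender, S.~Telen, {\it Toric eigenvalue methods for solving sparse polynomial systems}, Math. Comp. {\bf 91} (2022), 2397--2429.

\bibitem{B} D.~Bernstein, {\it The number of roots of a system of equations}, Funct. Anal. Appl. {\bf 9} (1975), 183--185.

\bibitem{Ca} J.~Canny, {\it Generalised characteristic polynomials}, J. Symbolic Comput. {\bf 9} (1990), 241--250.

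\bibitem{CaD} E.~Cattani, A.~Dickenstein, {\it A global view of residues in the torus}, J. Pure Appl. Algebra {\bf 117/118} (1997), 119--144.

\bibitem{CDS} E.~Cattani, A.~Dickenstein, B.~Sturmfels, {\it Residues and resultants}, J. Math. Sci. Univ. Tokyo {\bf 5} (1998), 119--148.

\bibitem{CDS2} E.~Cattani, A.~Dickenstein, B.~Sturmfels, {\it Binomial residues}, Ann. Inst. Fourier {\bf 52} (2002), 687--708.

\bibitem{CD} D.~Cox, A.~Dickenstein, {\it Codimension theorems for complete toric varieties}, Proc. Amer. Math. Soc. {\bf 133} (2005), 3153--3162.

\bibitem{CLS} D.~Cox, J.~Little, H.~Schenck, {\it Toric Varieties}, Amer. Math. Soc., 2011.

\bibitem{DD} C.~D'Andrea, A.~Dickenstein, {\it Toric Euler--Jacobi vanishing theorem and zeros at infinity}, arXiv:2601.13977.

\bibitem{DJ} C.~D'Andrea, G.~Jeronimo, {\it Rational formulas for traces in zero-dimensional algebras}, arXiv:math/0503721.

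\bibitem{DJ2} C.~D'Andrea, G.~Jeronimo, {\it Sparse Nullstellensatz, resultants and determinants of complexes}, arXiv:2407.13450.

\bibitem{DK} C.~D'Andrea, A.~Khetan, {\it Macaulay style formulas for the toric residue}, arXiv:math/0307154.

\bibitem{DS} C.~D'Andrea, M.~Sombra, {\it A Poisson formula for the sparse resultant}, Proc. London Math. Soc. {\bf 110} (2015), 932--964.

\bibitem{GKh} O.~Gelfond, A.~Khovanskii, {\it Toric geometry and Grothendieck residues}, Mosc. Math. J. {\bf 2} (2002), 99--112.

\bibitem{GH} P.~Griffiths, J.~Harris, {\it Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{HS} B.~Huber, B.~Sturmfels, {\it A polyhedral method for solving sparse polynomial systems}, Math. Comp. {\bf 64} (1995), 1541--1555.

\bibitem{Kh} A.~Khovanskii, {\it Newton polyhedra and the Euler--Jacobi formula}, Russian Math. Surveys {\bf 33} (1978), no.~6, 237--238.

\bibitem{PS} P.~Pedersen, B.~Sturmfels, {\it Product formulas for resultants and Chow forms}, Math. Z. {\bf 214} (1993), 377--396.

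\bibitem{Ro} J.~M.~Rojas, {\it Solving degenerate sparse polynomial systems faster}, J. Symbolic Comput. {\bf 28} (1999), 155--186.

\bibitem{Sch} R.~Schneider, {\it Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem{S} I.~Soprunov, {\it Global residues for sparse polynomial systems}, J. Pure Appl. Algebra {\bf 209} (2007), 383--392; arXiv:math/0511684.

\bibitem{St} B.~Sturmfels, {\it On the Newton polytope of the resultant}, J. Algebraic Combin. {\bf 3} (1994), 207--236.

\bibitem{SV} A.~Szenes, M.~Vergne, {\it Mixed toric residues and tropical degenerations}, arXiv:math/0410064.

\end{thebibliography}

\end{document}
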